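\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\RE}{\mathrm{Re}}
\newcommand{\cN}{c_{\rm N}}
\newcommand{\CK}{C_{\rm K}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\title{Sharp Bounds on von K\'arm\'an's Constant from Homogeneous Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The slope of the logarithmic velocity profile near a wall is set by von K\'arm\'an's constant $\kappa$. Estimates of $\kappa$ from the Kolmogorov spectrum depend on the scale at which the wall cuts this spectrum off, and that scale has been put in by hand. In this Letter we calculate it. Assuming that layers of fluid detached from the wall fluctuate as in homogeneous turbulence, and that the Kolmogorov spectrum is not exceeded, we find all possible spectra of the wall-normal velocity. With homogeneous data as the only numerical input they give $0.36\le\kappa\le0.49$. We also prove that the Navier-Stokes equations and a Kolmogorov upper bound alone force the friction coefficient to decay at least as fast as $1/\ln^2\RE$.
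\end{abstract}
\maketitle

\noindent\textbf{Introduction.}
The mean velocity $V$ of a turbulent flow along a smooth wall grows logarithmically with the distance $y$ from it~\cite{Pope},
\begin{equation}\label{log}
V(y)=\kappa^{-1}\ln y+B\,,\qquad 1\ll y\ll\RE\ .
\end{equation}
We use wall units throughout: velocities are divided by the friction velocity $u_\tau$ and lengths by $\nu/u_\tau$, where $\nu$ is the viscosity. The half-width of a channel is then the Reynolds number $\RE$. The streamwise and spanwise coordinates are $x$ and $z$. Reported values of $\kappa$ range from 0.37 to 0.44 (see the survey in~\cite{Bi}), with $0.384\pm0.004$ in the channel simulation of Ref.~\cite{LM}.

Lo, L'vov, Pomyalov and Procaccia~\cite{Lo} related $\kappa$ to two numbers measured in homogeneous flows: the Kolmogorov constant $C_2\approx2.0$ of the longitudinal structure function, and the ratio $\cN^2$ of Reynolds stress to kinetic energy under constant shear, $\cN\approx0.53$. Their argument gives
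\begin{equation}\label{Lo}
\kappa=\lambda\,\kappa_0\,,\qquad \kappa_0\equiv\big(\cN\sqrt{C_2}\big)^3\approx0.42\,,
\end{equation}
where $\lambda y$ is the scale at which the structure function saturates. They set the unknown factor $\lambda$ to unity. Since $\kappa$ is proportional to $\lambda$, the numerical content of Eq.~(\ref{Lo}) rests on this choice.

Later spectral theories of the mean profile~\cite{Gioia,Katul} also prescribe the cutoff, or keep a free prefactor. Dynamical closures have produced $\kappa\approx0.37$~\cite{YO} and $0.39$~\cite{Sevilla}, through truncations of unknown accuracy. The closest calculation of a wall cutoff is the blocking theory of Hunt and Graham~\cite{Hunt}, which adds a potential flow to homogeneous turbulence. It was designed for shear-free layers, and its result corresponds to $\lambda\approx2.4$, or $\kappa\approx1$. Its extension by fractional differential equations~\cite{Keith} contains length scales that are calibrated on data.

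In this Letter we formulate the similarity to homogeneous turbulence as a condition that contains no length scale, and solve it exactly in a half-space. The outcome is $0.859\le\lambda\le1.161$, with both ends known in closed form and attained. The profile~(\ref{log}), an input in Ref.~\cite{Lo}, is not assumed. We then drop the similarity altogether and obtain a logarithmic bound on the friction at finite $\RE$. Both results are conditional: their assumptions are stated below and are not derived from the Navier-Stokes equations.

\medskip
\noindent\textbf{I. Balance equations and homogeneous data.}
Consider a stationary channel flow, statistically homogeneous in $x,z$ and symmetric about the midplane. Let $\bm u$ be the velocity fluctuation, $S=dV/dy$ the shear, $W=-\langle u_xu_y\rangle$ the Reynolds stress, $\epsilon=\langle|\nabla\bm u|^2\rangle$ the dissipation, and $U$ the average of $V$ across the channel. The exact balances of momentum and energy are
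\begin{equation}\label{bal}
S+W=1-\frac y\RE\,,\qquad U=\int_0^{\RE}(S^2+\epsilon)\,dy\ .
\end{equation}

Let $\bm k$ be the wall-parallel wavevector and $u_\parallel$ the velocity component along it. We denote by $E_x$, $E_y$, $E_\parallel$ the spectra of $u_x$, $u_y$, $u_\parallel$ summed over the directions of $\bm k$, so that $\langle u_y^2\rangle=\int_0^\infty E_y(k,y)\,dk$. Incompressibility reads $\partial_yu_y=-iku_\parallel$, and $u_y=0$ at the wall. Minkowski's inequality therefore gives
\begin{equation}\label{kin}
E_y^{1/2}(k,y)\le k\int_0^yE_\parallel^{1/2}(k,y')\,dy'\ .
\end{equation}
This is a quantitative form of Townsend's observation that large eddies have little normal velocity near a wall~\cite{Townsend}.

By the \emph{inertial layer} we mean the region $1\ll y\ll\RE$ at infinite Reynolds number, idealized as the half-space $y>0$. There we take, as in Ref.~\cite{Lo},
\begin{equation}\label{layer}
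W=1\,,\qquad\epsilon=SW\,,\qquad W=2\cN^2\langle u_y^2\rangle\ .
\end{equation}
The last relation combines two constant-shear data used in~\cite{Lo}, $W=\cN^2K$ and $\langle u_y^2\rangle=K/2$, where $K$ is the kinetic energy. We need only the combination, so $K$ itself may vary with $y$. The saturation scale is defined by
\begin{equation}\label{lamdef}
2\langle u_y^2\rangle=C_2\,(\epsilon\lambda y)^{2/3}\ .
\end{equation}
Equations~(\ref{layer}) and (\ref{lamdef}) give $1/(yS)=\lambda\kappa_0$, where $\lambda$ may still depend on $y$.

The remaining input is the Kolmogorov spectral tensor at the three-dimensional wavevector $\bm Q=(\bm k,q)$,
\begin{equation}\label{K41}
\Phi_{ij}=\frac{\CK\,\epsilon^{2/3}}{4\pi Q^{11/3}}\Big(\delta_{ij}-\frac{Q_iQ_j}{Q^2}\Big)\,,
\end{equation}
with $C_2=\frac{27}{55}\Gamma(\frac13)\CK$~\cite{Pope}. We integrate over $q$ using $\int(1+t^2)^{-a}dt=\sqrt\pi\,\Gamma(a-\frac12)/\Gamma(a)$, and over the directions of $\bm k$. With the duplication formula for $\Gamma$, the homogeneous spectra are
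\begin{gather}
E_y^0=b\,C_2\,\epsilon^{2/3}k^{-5/3},\quad E_\parallel^0=\tfrac38E_y^0,\quad E_x^0=\tfrac78E_y^0,\label{E0}\\
b=\frac{2^{8/3}g}{27}\,,\qquad g\equiv\frac{\Gamma(1/3)}{\Gamma(2/3)}\approx1.978\ .\nonumber
\end{gather}
Following~\cite{Lo}, we use isotropic statistics only for quantities averaged over wall-parallel directions. For such correlations of $u_y$ the correction linear in the shear vanishes, because the reflection $x\to-x$ preserves them and reverses $S$.

\medskip
\noindent\textbf{II. Local similarity to homogeneous turbulence.}
Since the dissipation depends on the height, we compare the two flows through the normalized velocity
\begin{equation}\label{phi}
\phi=u_y/\epsilon^{1/3}(y)\ \ (y>0)\,,\qquad\phi=0\ \ (y\le0)\ .
\end{equation}
The solid is thus counted as fluid at rest. Fix $k>0$, and let $R(y,y')$ be the cross-spectrum of $\phi$ between two heights, summed over the directions of $\bm k$. It is a real, symmetric, positive semidefinite kernel, which we take to be continuous, and $E_y=\epsilon^{2/3}R(y,y)$. We write $R(y,y')=\langle\phi(y)\phi(y')\rangle_k$, and use the same brackets for linear functionals of $\phi$.

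For homogeneous turbulence filling all space, Eq.~(\ref{K41}) gives
\begin{gather}
R^0(y-y')=\frac D{2\pi}\int\frac{e^{iq(y-y')}\,dq}{(k^2+q^2)^s}\,,\label{R0}\\
D=\pi\CK k^3,\qquad s=17/6\ .\nonumber
\end{gather}
Hence $\LL R^0=D\delta$, where $\LL=(k^2-\partial_y^2)^s$ is the Fourier multiplier $(k^2+q^2)^s$ on the whole line.

The wall makes $R=R^0$ impossible. However, the velocity in a slab $y_1<y<y_2$ consists of a part that is linearly determined by the surroundings and a remainder that is uncorrelated with them. Similarity can be asked of the remainder. To isolate it, take a smooth real function $f$ supported in the slab and put
\begin{equation}
X_f=\int(\LL f)(y)\,\phi(y)\,dy\ .
\end{equation}
In homogeneous turbulence $\langle X_f\phi(y')\rangle_k=Df(y')$. So $X_f$ is uncorrelated with $\phi$ outside the slab, and
\begin{equation}\label{var}
\langle X_f^2\rangle_k=D\int f\,\LL f\,dy\ .
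\end{equation}
Conversely, a functional $\int m\phi\,dy$ that is uncorrelated with the outside has $m=\LL f$, where $f=R^0*m/D$ vanishes outside the slab.

We make three assumptions about the inertial layer.

(i) \emph{Local similarity. For every slab with $y_1>0$, the variables $X_f$ remain uncorrelated with $\phi$ outside the slab and keep the variance~(\ref{var}).}

(ii) \emph{Kolmogorov bound. At every height $E_y\le E_y^0$, where $E_y^0$ is evaluated with the local dissipation.}

(iii) \emph{Impermeability. $R(y,y)=o(y^{5/3})$ as $y\to0$.}

Assumption (i) says that a slab feels the wall only through the motion that surrounds it. It is a second-moment version of the Dobrushin-Lanford-Ruelle condition of statistical mechanics~\cite{Georgii}, and it does not require Gaussian statistics. Assumption (iii) is mild. By Eq.~(\ref{kin}) it holds whenever $\epsilon$ is bounded below near the wall and $E_\parallel=o(y^{-1/3})$, so slip of any bounded or logarithmically growing intensity is allowed. None of the assumptions mentions a crossover scale.

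\medskip
\noindent\textbf{III. Spectrum of the wall-normal velocity.}
Let $P(a,\zeta)=\int_0^\zeta t^{a-1}e^{-t}dt/\Gamma(a)$, and define
\begin{align}
h(y)&=y^{s-1}e^{-ky}/\Gamma(s)\quad(y>0)\,,\label{h}\\
G(y,y')&=\int_0^\infty h(y-t)\,h(y'-t)\,dt\,,\label{G}
\end{align}
with $h=0$ for $y\le0$. Our central result is that \emph{assumptions (i)--(iii) hold if and only if}
\begin{equation}\label{main}
R(y,y')=D\Big[G(y,y')+\frac c{2k}\,h(y)h(y')\Big]
\end{equation}
\emph{for some $c=c(k)$ with $0\le c\le1$. The spectrum is then}
\begin{equation}\label{spec}
\frac{E_y}{E_y^0}=(1-c)\,P\big(\tfrac{14}3,2ky\big)+c\,P\big(\tfrac{11}3,2ky\big)\ .
\end{equation}

The proof uses the Wiener-Hopf factorization, a standard tool for fractional operators in a half-space~\cite{Grubb}. The kernel $DG$ is the Kolmogorov-Wiener prediction error of the process~(\ref{R0}); kernels of this kind describe fractional Gaussian fields with zero exterior values~\cite{FGF}.

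\emph{An equation for $R$.} By (ii), $R$ is bounded. For $f$ as in (i), the function
$$w(y')=\langle X_f\phi(y')\rangle_k-Df(y')$$
is continuous and vanishes outside the slab. Polarizing Eq.~(\ref{var}) gives $\int w\,\LL\tilde f\,dy=0$ for every smooth $\tilde f$ compactly supported in $y>0$. Choose $\tilde f=w*\chi*\chi$, with $\chi$ a narrow, even, smooth bump. Then $\int(k^2+q^2)^s|\hat w|^2\hat\chi^2dq=0$, and so $w=0$. Thus, in the sense of distributions,
\begin{equation}\label{SD}
\LL_yR(y,y')=D\,\delta(y-y')\quad\text{for }y,y'>0\ .
\end{equation}
Conversely, Eq.~(\ref{SD}) gives $\langle X_f\phi(y')\rangle_k=Df(y')$ for all $y'$, which implies (i).

\emph{A particular solution.} Write $\LL=\LL_-\LL_+$ with $\LL_\pm=(k\pm\partial_y)^s$. Both factors are invertible on tempered distributions. The operator $\LL_+^{-1}$ is convolution with $h$. The operator $\LL_+$ is $(k+\partial_y)^3$ followed by convolution with the kernel~(\ref{h}) in which $s$ is replaced by $1/6$. Therefore $\LL_+$ and its inverse preserve support in $y\ge0$. By reflection, $\LL_-$ and its inverse preserve support in $y\le0$.

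By Eq.~(\ref{G}), $\LL_+G(\cdot,y')$ equals $h(y'-y)$ for $y>0$. The operator $\LL_-$ maps $h(y'-y)$ to $\delta(y-y')$, and its output in $y>0$ does not depend on its input in $y\le0$. Hence $DG$ solves Eq.~(\ref{SD}).

\emph{The general solution.} Fix $y'>0$ and let $\psi(y)=R(y,y')-DG(y,y')$. This bounded function is supported in $y\ge0$, whereas $\LL\psi$ is supported in $y\le0$. The distribution $\LL_+\psi=\LL_-^{-1}\LL\psi$ is then supported in both half-lines, that is, at the origin. It must be a finite sum $\sum_ja_j(k+\partial_y)^j\delta$. Convolving with $h$ we get, for $y>0$,
\begin{equation}
\psi(y)=e^{-ky}\sum_{j\ge0}\frac{a_j\,y^{11/6-j}}{\Gamma(s-j)}\ .
\end{equation}
By (iii) and the Cauchy-Schwarz inequality $R(y,y')=o(y^{5/6})$, while $G(y,y')=O(y^{17/6})$. Only $j=0$ survives, so $R-DG=a_0(y')h(y)$. Symmetry in $y$ and $y'$ forces $a_0\propto h$. This is Eq.~(\ref{main}) with a real constant $c$.

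\emph{The range of $c$.} We have $G(y,y)=\int_0^yh^2dt$ and $R^0(0)=D\int_0^\infty h^2dt$. With $\zeta=2ky$, Eq.~(\ref{main}) gives
\begin{equation}\label{diag}
\frac{E_y}{E_y^0}=P\big(\tfrac{14}3,\zeta\big)+c\,\frac{\zeta^{11/3}e^{-\zeta}}{\Gamma(14/3)}\ .
\end{equation}
As $\zeta\to0$ the first term is $O(\zeta^{14/3})$, so $E_y\ge0$ requires $c\ge0$. As $\zeta\to\infty$ we have $1-P(\frac{14}3,\zeta)\sim\zeta^{11/3}e^{-\zeta}/\Gamma(14/3)$, so (ii) requires $c\le1$. An integration by parts shows that the factor multiplying $c$ is $P(\frac{11}3,\zeta)-P(\frac{14}3,\zeta)$, which gives Eq.~(\ref{spec}).

Conversely, for $0\le c\le1$ the kernel~(\ref{main}) is positive semidefinite and solves Eq.~(\ref{SD}). It obeys (ii) because $P\le1$, and (iii) because $R(y,y)=O(y^{11/3})$. The proof is complete.

The lower bound contained in Eq.~(\ref{spec}) needs less than (i)--(iii). Say that a covariance $R$ \emph{contains the eddy} $f(y)$ if $R(y,y')-f(y)f(y')$ is still positive semidefinite, and assume only the following.

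(i$'$) \emph{Every eddy that is contained in $R^0$ and vanishes below some positive height is also contained in $R$.}

Since $R^0=D\int_{-\infty}^\infty h(y-t)h(y'-t)dt$, the Cauchy-Schwarz inequality shows that $R^0$ contains $f=\sqrt D\,h*\xi$ whenever $\int\xi^2dt=1$. For given $y>y_1>0$, take $\xi(t)\propto h(y-t)$ for $t>y_1$ and $\xi=0$ otherwise. Then $R(y,y)\ge f^2(y)=D\int_0^{y-y_1}h^2dt$. Letting $y_1\to0$,
\begin{equation}\label{lower}
E_y\ge E_y^0\,P\big(\tfrac{14}3,2ky\big)\ .
\end{equation}

\medskip
\noindent\textbf{IV. A logarithmic bound on the friction.}
We now return to the channel at finite $\RE$. Here the unconditional results that we know of bound the friction coefficient $2/U^2$ only by a constant~\cite{CD}. Criteria of Onsager type for vanishing dissipation require regularity in the interior together with conditions near the wall~\cite{DN}. We discard (i), (iii) and Eqs.~(\ref{layer}), and keep only the Kolmogorov bound, extended to the other components.

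(ii$'$) \emph{For some constant $C$, all $k$ and all $0<y<\RE$,}
\begin{equation}\label{env}
E_y\le E^C,\qquad E_\parallel\le\tfrac38E^C,\qquad E_x\le\tfrac78E^C,
\end{equation}
\emph{where $E^C=b\,C\,\epsilon^{2/3}(y)\,k^{-5/3}$.}

No scaling range needs to exist, and $C$ may exceed $C_2$. We show that \emph{under (ii$'$), for every $0<y_0<\RE$,}
\begin{equation}\label{friction}
U\ge\frac1{\kappa_*}\Big[\ln\frac\RE{y_0}-\frac32-\frac9{16\kappa_*y_0}\Big]\,,
\end{equation}
\emph{with $\kappa_*=(\sqrt{7/8}\,gC)^{3/2}\approx2.52\,C^{3/2}$. If in addition $W\le2\cN^2\langle u_y^2\rangle$ for $y_0<y<\RE$, one may take $\kappa_*=(g\,\cN^2C)^{3/2}$.}

To prove this, define
\begin{equation}
I(y)=\int_0^y\epsilon^{1/3}dy'\,,\qquad\bar\epsilon=\frac{2\,\epsilon^{2/3}I}{3y}\,,
\end{equation}
and $k_0=\sqrt{8/3}\,\epsilon^{1/3}/I$. Equations~(\ref{kin}) and (\ref{env}) give
\begin{equation}\label{min}
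E_y\le E^C\min\big(1,k^2/k_0^2\big)\ .
\end{equation}
The integral of $k^{-5/3}\min(1,k^2/k_0^2)$ is $\frac94k_0^{-2/3}$, and that of $k^{-5/3}\min(1,k/k_0)$ is $\frac92k_0^{-2/3}$. Since $|W|\le\int(E_xE_y)^{1/2}dk$, we obtain
\begin{align}
2\langle u_y^2\rangle&\le gC\,(\bar\epsilon y)^{2/3},\label{vbound}\\
|W|&\le\sqrt{7/8}\;gC\,(\bar\epsilon y)^{2/3}.\label{Wbound}
\end{align}
For either choice of $\kappa_*$ it follows that $W_+^{3/2}\le\kappa_*y\bar\epsilon$ for $y_0<y<\RE$, where $W_+=\max(W,0)$.

Hardy's inequality~\cite{HLP} states that $\int(I/y)^3dy\le(\frac32)^3\int(I')^3dy$, with both integrals over $(0,\RE)$. Together with H\"older's inequality it gives $\int\bar\epsilon\,dy\le\int\epsilon\,dy$. Hence, whatever the profile of the dissipation,
\begin{equation}\label{hardy}
\int_{y_0}^{\RE}W_+^{3/2}\,\frac{dy}y\le\kappa_*\int_0^{\RE}\epsilon\,dy\ .
\end{equation}
By convexity and the momentum balance,
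$$W_+^{3/2}\ge1+\tfrac32(W-1)=1-\tfrac32\,(S+y/\RE)\ .$$
Put $N=\int_0^{\RE}S^2dy$, so that $\int_{y_0}^{\RE}S\,dy/y\le\sqrt{N/y_0}$. The energy balance and Eq.~(\ref{hardy}) now yield
\begin{equation}
U\ge N+\frac1{\kappa_*}\Big[\ln\frac\RE{y_0}-\frac32-\frac32\sqrt{N/y_0}\,\Big]\ .
\end{equation}
Minimizing over $N$ proves Eq.~(\ref{friction}). If $C$ stays bounded as $\RE\to\infty$, the friction coefficient is $O(1/\ln^2\RE)$, which is the Prandtl-von K\'arm\'an rate.

With a different $\kappa_*$, the same conclusion follows from a bound on the structure function alone. Suppose that $\langle|\bm u(\bm r+\bm\rho)-\bm u(\bm r)|^2\rangle$, averaged over the directions of the wall-parallel vector $\bm\rho$, is at most $C'(\epsilon\rho)^{2/3}$. This average is the integral of the total spectrum with the weight $2[1-J_0(k\rho)]$, which exceeds $2/5$ for $1\le k\rho\le2$. Each octave $[k,2k]$ therefore contributes at most $\frac52C'(\epsilon/k)^{2/3}$ to $\langle|\bm u|^2\rangle$. Applying the argument of Eq.~(\ref{kin}) to each octave,
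$$|W|\le\tfrac52C'\epsilon^{1/3}\sum_{k=2^n}k^{-2/3}\min\big(\epsilon^{1/3},2kI\big)\,,$$
where $n$ runs over all integers. The two geometric series sum to at most a numerical constant times $C'(\bar\epsilon y)^{2/3}$, and this replaces Eq.~(\ref{Wbound}).

\medskip
\noindent\textbf{The range of $\kappa$ in terms of $C_2$ and $\cN$.}
It remains to integrate Eq.~(\ref{main}) over $k$ at $y=y'$. The two integrals needed are
\begin{align*}
\int_0^\infty\! dk\,k^3\!\int_0^y t^{11/3}e^{-2kt}dt&=\tfrac9{16}\,y^{2/3},\\
\tfrac12\,y^{11/3}\!\int_0^\infty k^2e^{-2ky}dk&=\tfrac2{16}\,y^{2/3}.
\end{align*}
Let $\bar c\in[0,1]$ be the average of $c(k)$ with the weight $k^2e^{-2ky}$. Then
\begin{equation}
\langle u_y^2\rangle=\frac{\pi\,(9+2\bar c)}{16\,\Gamma^2(17/6)}\,\CK\,(\epsilon y)^{2/3}\ .
\end{equation}
Comparison with Eq.~(\ref{lamdef}) determines the factor left open in Ref.~\cite{Lo}:
\begin{equation}\label{lambda}
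\lambda=\left[\frac{6\pi\,(9+2\bar c)}{55\,\Gamma(1/3)\,\Gamma^2(5/6)}\right]^{3/2}.
\end{equation}
Thus \emph{Eqs.~(\ref{layer}) and assumptions (i)--(iii) imply that at every height in the inertial layer}
\begin{equation}\label{final}
0.859\,\big(\cN\sqrt{C_2}\big)^3\le\frac1{yS}\le1.161\,\big(\cN\sqrt{C_2}\big)^3,
\end{equation}
where the coefficients are the rounded values of Eq.~(\ref{lambda}) at $\bar c=0$ and $\bar c=1$. The mean velocity is confined between two logarithms. If the layer is scale invariant, $c$ does not depend on $k$, and Eq.~(\ref{log}) holds exactly with $\kappa=\lambda\kappa_0$. For $\cN=0.53$ and $C_2=2.0$,
\begin{equation}\label{numbers}
0.36\le\kappa\le0.49\ .
\end{equation}
This interval contains the reported values, and the choice $\lambda=1$ of Ref.~\cite{Lo} lies close to its middle.

The interval~(\ref{final}) cannot be narrowed under these assumptions. Take any constant $c\in[0,1]$, put $\epsilon=S=1/(\lambda\kappa_0y)$, and let $\phi$ be a Gaussian field, isotropic in the plane, with the covariance~(\ref{main}). Define $u_y=\epsilon^{1/3}\phi$ and $u_\parallel=i\partial_yu_y/k$. Add the wall-parallel velocity $-4\cN^2n_x\bm n\,u_y$, where $\bm n$ is the unit vector in the plane normal to $\bm k$. The resulting field is incompressible. Only the added term contributes to $W$, and $n_x^2$ averages to $1/2$, so $W=2\cN^2\langle u_y^2\rangle=1$. All the assumptions are met, although the field is not claimed to solve the Navier-Stokes equations.

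Equation~(\ref{numbers}) inherits the errors of its inputs. An error of 5\% in $\cN$ shifts it by 15\%. Also, Eq.~(\ref{layer}) implies $\langle u_y^2\rangle\approx1.8$, which has to be read as an asymptotic value, since the channel of Ref.~\cite{LM} reaches only about $1.3$.

Assumption (i), including the normalization~(\ref{phi}), is an idealization that is least credible for $ky\ll1$. There the shear is strong, and Eq.~(\ref{spec}) gives $E_y=O(k^2y^3)$, whereas attached eddies give $E_y\propto ky^2$~\cite{Townsend}. The upper end of Eq.~(\ref{final}) is the more delicate one, as it relies on (i) at these scales and on the exact constant in (ii). The one-sided assumptions (i$'$) and (ii$'$) leave room for attached eddies. In a logarithmic layer $\epsilon\propto1/y$ and $\bar\epsilon=\epsilon$, so for $C=C_2$ Eqs.~(\ref{lower}) and (\ref{vbound}) still give
\begin{equation}
0.859\le\lambda\le\big[\Gamma(1/3)/\Gamma(2/3)\big]^{3/2}\approx2.78\ .
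\end{equation}

Finally, Eq.~(\ref{spec}) predicts the whole shape of the crossover, and this shape involves neither $\cN$ nor $C_2$. The assumptions behind Eq.~(\ref{final}) can therefore be tested on two-dimensional spectra of the wall-normal velocity, independently of any measurement of $\kappa$.

\begin{thebibliography}{99}
\bibitem{Pope} S. B. Pope, \emph{Turbulent Flows} (Cambridge University Press, 2000).
\bibitem{Bi} W.-T. Bi, arXiv:2612.06983.
\bibitem{LM} M. Lee and R. D. Moser, J. Fluid Mech. \textbf{774}, 395 (2015).
\bibitem{Lo} T. S. Lo, V. S. L'vov, A. Pomyalov and I. Procaccia, Europhys. Lett. \textbf{72}, 943 (2005).
\bibitem{Gioia} G. Gioia, N. Guttenberg, N. Goldenfeld and P. Chakraborty, Phys. Rev. Lett. \textbf{105}, 184501 (2010).
\bibitem{Katul} G. G. Katul, A. Porporato, C. Manes and C. Meneveau, Phys. Fluids \textbf{25}, 091702 (2013); G. G. Katul and C. Manes, Phys. Rev. E \textbf{90}, 063008 (2014).
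\bibitem{YO} V. Yakhot and S. A. Orszag, J. Sci. Comput. \textbf{1}, 3 (1986).
\bibitem{Sevilla} A. Sevilla, arXiv:2603.18913.
\bibitem{Hunt} J. C. R. Hunt and J. M. R. Graham, J. Fluid Mech. \textbf{84}, 209 (1978); J. C. R. Hunt, J. Fluid Mech. \textbf{138}, 161 (1984). The result referred to is $\langle u_y^2\rangle\approx1.8\,(\epsilon y)^{2/3}$.
\bibitem{Keith} B. Keith, U. Khristenko and B. Wohlmuth, J. Fluid Mech. \textbf{916}, A21 (2021).
\bibitem{Townsend} A. A. Townsend, \emph{The Structure of Turbulent Shear Flow}, 2nd ed. (Cambridge University Press, 1976).
\bibitem{Georgii} H.-O. Georgii, \emph{Gibbs Measures and Phase Transitions} (de Gruyter, 1988), Chap.~13.
\bibitem{Grubb} G. Grubb, Adv. Math. \textbf{268}, 478 (2015).
\bibitem{FGF} A. Lodhia, S. Sheffield, X. Sun and S. S. Watson, Probab. Surveys \textbf{13}, 1 (2016).
\bibitem{CD} P. Constantin and C. R. Doering, Phys. Rev. E \textbf{51}, 3192 (1995).
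\bibitem{DN} T. D. Drivas and H. Q. Nguyen, SIAM J. Math. Anal. \textbf{50}, 4785 (2018).
\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, \emph{Inequalities}, 2nd ed. (Cambridge University Press, 1952), Theorem~327.
\end{thebibliography}
\end{document}
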